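\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}

\title{Shortest Paths Avoiding Forbidden Subpaths\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We seek a shortest $s$-$t$ path, with repeated vertices allowed, that contains none of $k$ forbidden paths of total size $L$ in a weighted graph with $n$ vertices and $m$ edges. A forbidden path is revealed only when we try a path that contains it. Ahmed and Lubiw gave an $O(kn\log n+km)$ time bound with $k+1$ tries. For every fixed $\eps>0$ we give a deterministic algorithm that makes at most $(1+\eps)k+1$ tries and takes $O(N\log N\log k)$ time, where $N=n+m+L$. The slack cannot be removed: with $k+1$ tries, $\Omega(N^{3/2})$ path comparisons are necessary. When the forbidden paths are known in advance, we reduce the problem to ordinary shortest paths in linear time. The main idea is to grow a tree of untested paths, and to test a branch only when a failure in it would destroy too much work.
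\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a weighted directed graph, and let $X$ be a set of forbidden paths, called \emph{exceptions}. We want a shortest path from $s$ to $t$ that has no exception as a subpath. In the model of Ahmed and Lubiw~\cite{AL}, the set $X$ is hidden. An algorithm may try a path, and it then learns either that the path is usable or an exception that lies on it. There are thus two costs, the running time and the number of queries. Write $n=|V|$, $m=|E|$ and $k=|X|$. Let $L$ be the total size of the exceptions, let $d$ be the maximum degree, and put $N=n+m+L$.

The main theorem of~\cite{AL} gives $O(kn\log n+km)$ time with $k+1$ queries. A second algorithm there takes $O((n+L)\log(n+L)+m+dL)$ time with up to $n+L$ queries. Both time bounds can be quadratic in $N$. We prove the following, all in $O(N)$ space.
\begin{itemize}
\item For fixed $\eps>0$, a deterministic algorithm makes at most $(1+\eps)k+1$ queries in $O(N\log N\log k)$ time (Theorem~\ref{thm:main}). Since $k+1$ queries can be necessary, this is within a factor $1+\eps$ of optimal in queries and within logarithmic factors of optimal in time. For example, on a sparse graph with $\Theta(n)$ short exceptions, the bound $O(n^2\log n)$ becomes $O(n\log^2 n)$.
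\item We cannot take $\eps=0$. A deterministic algorithm limited to $k+1$ queries needs $\Omega(N^{3/2})$ steps in the path-comparison model, to which our algorithm belongs (Theorem~\ref{thm:lower}).
\item With $O(n+L)$ queries, $O(m+(n+L)\log(n+L))$ time suffices (Theorem~\ref{thm:eager}). This removes the term $dL$ from the second bound of~\cite{AL}.
\item If $X$ is given, the problem reduces in linear time to single-source shortest paths (Theorem~\ref{thm:known}). The two problems therefore have the same complexity.
\end{itemize}

We do not replicate vertices. Instead we sort paths by reading them backwards. Paths that the known exceptions cannot tell apart are then grouped into intervals, and a new exception merely splits some intervals. We grow a tree with at most one path per interval. The difficulty is that one exception can invalidate most of this tree, whereas testing every branch takes too many queries. We test a heavy path of each large untested part of the tree. A potential argument shows that almost all of these tests fail, and every failure reveals a new exception.

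\subsection{Motivation}

The model comes from routing in optical networks~\cite{AL}. A signal can be lost on a route even though it survives every proper part of that route, and the practical way to find out is to test the route. Tests are expensive, so their number should stay close to the number of obstacles encountered. In a large network, however, recomputing a shortest path tree after every failed test is expensive too. Our results show that a small fraction of extra tests removes almost all of this recomputation.

\subsection{Preliminaries}

The graph has no loops or parallel edges, and its edges have positive real lengths. A \emph{path} is a sequence of vertices in which consecutive vertices are joined by an edge. Repetitions are allowed. We write $w(P)$ for the length of $P$, $P^-$ for $P$ without its last vertex, and $Pv$ for the \emph{extension} of $P$ by a vertex $v$. An exception is a path with at least one edge, and need not be simple. Its size is its number of vertices. A path is \emph{avoiding} if none of its subpaths is in $X$. The algorithm knows neither $k$ nor $L$.

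To \emph{try} a path $P$ is to query an oracle. The query \emph{succeeds} if $P$ is avoiding. Otherwise it \emph{fails}, and the oracle returns an exception on $P$ that ends earliest, with ties broken arbitrarily. This is the oracle of~\cite{AL}. Our main algorithm uses only the following consequence:
\begin{equation}\label{eq:oracle}
\text{if the oracle returns $x$, then $x^-$ is avoiding.}
\end{equation}
A \emph{weak} oracle may return any exception on $P$. Even with the stronger oracle, $k+1$ queries can be necessary: take $k+1$ internally disjoint $s$-$t$ paths of distinct lengths, and forbid all but the longest.

We use a RAM with $\Theta(\log N)$-bit words, in which lengths can be added and compared. A path is handed to the oracle as a pointer into a tree with parent pointers. As in~\cite{AL}, the oracle's own work is not counted. We write $\log x$ for $\max(1,\log_2x)$.

\subsection{Related work}

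For known $X$, Villeneuve and Desaulniers~\cite{VD} combine $G$ with the automaton of Aho and Corasick~\cite{AC}, which gives $O((n+L)\log(n+L)+m+dL)$ time. The term $dL$ comes from the transitions of the automaton. A similar factor, the alphabet size, appears in the algorithm of Bernardini et al.~\cite{Ber} for a shortest string without forbidden substrings. Di Puglia Pugliese and Guerriero~\cite{DG} study dynamic programming methods for known $X$. If the solution has to be simple, the problem is NP-hard~\cite{Sz}. For hidden $X$ we know of no bounds better than those of~\cite{AL}.

Postponing tests and repairing a search tree afterwards is also the idea of lazy search in motion planning~\cite{DS,GLS}. That work balances search effort against evaluations of single edges. Here a whole path is one query, and the obstacles are paths.

Several of our tools are borrowed. Sorting the states of an automaton by their reversed strings underlies the dictionary index of Belazzougui~\cite{Bel} and Wheeler graphs~\cite{GMS}. Our lower bound is a reduction to that of Karger, Koller and Phillips~\cite{KKP}. Our reduction for known $X$ uses the discovery of Kulikov, Mikhailin, Mokhov and Podolskii~\cite{KMMP} that complements of sparse matrices have linear-size circuits.

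\section{Algorithm for a shortest $s$-$t$ path}\label{sec:alg}

We maintain the set $Y\subseteq X$ of \emph{known} exceptions, a partition of the paths from $s$ into \emph{cells}, and a tree $T$ of paths from $s$ with at most one path per cell. Suppose, for example, that we discover the exception $(a,b,c,e)$. A path ending with $(a,b,c)$ can no longer continue to $e$, but one ending with $(a',b,c)$ can. The two kinds of path are put into different cells, so that $T$ has room for one of each. A cell is \emph{open} if it still needs a path. The algorithm starts with $Y=\emptyset$ and $T=\{(s)\}$, and repeats the following iteration.

\begin{enumerate}
\item If some path of $T$ has an extension in an open cell, choose a shortest such path $P$, and insert one such extension $Pv$ into $T$. If the unverified component of $Pv$ now has $B$ nodes, \emph{probe} that component.
\item If Step~1 inserted nothing, try a shortest path of $T$ that ends at $t$, and return it if the query succeeds. If $T$ has no such path, report that there is no solution.
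\item If a query has failed with exception $x$, add $x$ to $Y$, refine the cells, and delete every path containing $x$ from $T$. Start a new \emph{stage} if one is due.
\end{enumerate}

The next three subsections define the cells, the tree, and the probes and stages.

\subsection{Partitioning the paths}

A \emph{pattern} is a vertex, an edge, or a nonempty prefix of a known exception. There are at most $N$ patterns, and every nonempty prefix of a pattern is a pattern.

A \emph{string} is one of the markers $\bot,\#,\top$ followed by a path. Order $V$ arbitrarily, and put $\bot<v<\#<\top$ for all $v\in V$. To compare two strings, align their right ends and compare the rightmost symbols that differ. We identify a path $P$ from $s$ with the string $\#P$.

\begin{observation}\label{obs:interval}
The strings that end with a path $p$ are exactly those of the interval $I(p)=[\bot p,\top p]$.
\end{observation}

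The \emph{fences} of a pattern $p$ are $\bot p$ and $\top p$. A \emph{cell} is the open interval between two consecutive fences. The number of cells is at least $|Y|$ and less than $2N$. Adding an exception only splits cells. A cell is \emph{dead} if it lies in $I(y)$ for some $y\in Y$. It is \emph{proper} if it lies in $I(uv)$ for an edge $(u,v)$ that is a pattern. Every path from $s$ other than $(s)$ lies in a proper cell.

\begin{lemma}\label{lem:cells}
Let $P$ and $R$ be paths from $s$ in the same cell.
\begin{enumerate}
\item[(i)] $P$ and $R$ end with the same patterns.
\item[(ii)] If $Pv$ is a path, then $Pv$ and $Rv$ lie in the same cell.
\end{enumerate}
Moreover, every proper cell has the form $(gv,g'v)$ for fences $g,g'$, and its paths are the extensions $Pv$ with $g<P<g'$.
\end{lemma}

\begin{proof}
Part (i) follows from Observation~\ref{obs:interval}. In particular, $P$ and $R$ end at the same vertex $u$. A fence between $Pv$ and $Rv$ would end with $uv$, so it would be $gv$ for a fence $g$ between $P$ and $R$. This proves (ii). Both fences of a proper cell end with the same edge $uv$. Removing $v$ from strings that end with $uv$ preserves their order, which gives the last claim.
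\end{proof}

We call $(g,g')$ the \emph{range} of the proper cell $(gv,g'v)$.

\subsection{Constructing the tree}

The nodes of $T$ are paths from $s$, and the parent of $P$ is $P^-$. A cell is \emph{open} if it is proper, is not dead, and contains no node of $T$. By Lemma~\ref{lem:cells}, Step~1 selects a shortest node that lies in the range of an open cell. This is Dijkstra's rule, applied to cells.

In Step~3 we delete the subtrees below the nodes that end with $x$. Let $r(x)$ be the number of nodes that end with $x$ just before this deletion. Every query is a node of $T$, so $r(x)\ge1$.

\subsection{Choosing the queries}\label{sec:probe}

The root of $T$ is \emph{verified}. When a query succeeds, the tried node and its ancestors become verified. Verified nodes are avoiding and are never deleted. The other nodes form a forest, whose trees we call \emph{components}.

The \emph{spine} of a component starts at its top node and repeatedly moves to a child with the most descendants, until it reaches a leaf. To \emph{probe} the component is to try this leaf. The leaf is then either verified or deleted. Hence every component has fewer than $B$ nodes between iterations.

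It remains to choose $B$. Fix $0<\eps\le1$ and let $j=1+\lceil8/\eps\rceil$. Each stage has two parameters. The first, $M$, is the least power of two that is at least the number of cells. The second, $K$, is initially $1$. We put
\[
\theta=\lceil M/K\rceil,\qquad B=j2^j\theta .
\]
After each failure we apply the first of these rules that fits.
\begin{itemize}
\item If there are now more than $M$ cells, recompute $M$ and set $K=1$.
\item If the sum of $r(x)$ over the failures of this stage has reached $K$, double $K$.
\end{itemize}
If either rule applies, we delete all unverified nodes and start a new stage.

\section{Correctness and analysis}

\subsection{Justifying the tree construction}

\begin{lemma}\label{lem:tree}
The following statements hold between iterations.
\begin{enumerate}
\item[(i)] Each cell contains at most one node of $T$, and no node contains a known exception.
\item[(ii)] Each node is no longer than any avoiding path in its cell.
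\end{enumerate}
Whenever Step~2 is executed, the cell of every avoiding path from $s$ contains a node.
\end{lemma}

\begin{proof}
Both statements hold initially. Splitting cells and deleting subtrees preserve (ii), and Step~3 restores (i). An insertion into an open cell preserves (i).

Let $R$ be an avoiding path from $s$ whose cell contains no node. Let $R'z$ be the shortest prefix of $R$ with this property. It is not $(s)$, and it is avoiding, so its cell is open. The cell of $R'$ contains a node $P'$, and by (ii)
\[
w(P')\le w(R')\le w(R^-).
\]
By Lemma~\ref{lem:cells}, $P'z$ lies in the open cell of $R'z$. Thus Step~1 has a candidate, which proves the last claim.

Now suppose that Step~1 inserts $Pv$ into the cell of $R$. The choice of $P$ gives $w(P)\le w(P')\le w(R^-)$. Since $Pv$ and $R$ end with the same edge, $w(Pv)\le w(R)$. This preserves (ii).
\end{proof}

By (i), each failure reveals a new exception, so there are at most $k$ failures. Between failures, every iteration except the last enlarges $T$, and $|T|\le M$. Hence the algorithm terminates. The path tried in Step~2 is no longer than any avoiding $s$-$t$ path, so the output is correct.

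\subsection{Counting the queries}

An exception can occur in many branches of $T$. We first show that on average it occurs in at most two.

\begin{lemma}\label{lem:cuts}
At all times, $\sum_{x\in Y}r(x)\le2|Y|$.
\end{lemma}

\begin{proof}
Consider the moment when $x$ is returned. List the nodes that end with $x$ in string order, and let $P<P'$ be consecutive in this list. They lie in different cells, so a fence of some pattern $p$ lies between them. By Observation~\ref{obs:interval}, $x$ is a proper suffix of $p$. Thus $p$ has at least three vertices and is a prefix of a known exception. It is not a proper prefix, by~\eqref{eq:oracle}, so $p\in Y$. The interval $I(p)$ contains no node, and therefore lies entirely between $P$ and $P'$.

Charge the pair $P,P'$ to a known exception $y$ of least size such that $I(y)$ lies between $P$ and $P'$. No proper suffix $y'$ of $y$ is known. Otherwise $I(y')$, which contains $I(y)$ and no node, would also lie between $P$ and $P'$. On the other hand, $x$ is a proper suffix of $y$. So $y$ cannot be charged again once $x$ is known. Different pairs in the list are charged to different exceptions. Hence $\sum_{x\in Y}(r(x)-1)\le|Y|$.
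\end{proof}

Removing the spine from a component leaves subtrees, which we call \emph{pieces}.

\begin{lemma}\label{lem:spine}
If at most $j$ pieces are removed from a component with $B$ nodes, then at least $B/2^j$ nodes remain.
\end{lemma}

\begin{proof}
Put the removed pieces back one at a time, starting with those attached deepest. Consider a piece attached to the spine node $z$. The subtree of the spine child of $z$ is already complete, and it is at least as large as the piece. Each step therefore at most doubles the number of nodes.
\end{proof}

\begin{lemma}\label{lem:success}
A stage has at most $2K/(j-1)$ successful probes, and has no probes if $K=1$. The total number of successful probes is at most $\eps k$.
\end{lemma}

\begin{proof}
If $K=1$, then $B>M\ge|T|$, so there are no probes. In general, consider the potential
\[
\Phi=\frac{\text{number of verified nodes}}{\theta}
+\sum_{\text{components }C}\min\Bigl(1,\frac{|C|}{\theta}\Bigr)
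\]
up to, but not including, the failure that ends the stage. We have $0\le\Phi\le M/\theta\le K$. Inserting a node does not decrease $\Phi$. Verifying nodes does not decrease it either, because $\min(1,a)$ is subadditive and at most $a$. Deleting a subtree shrinks or removes one component, and so decreases $\Phi$ by at most $1$. Fewer than $K$ subtrees are deleted.

A successful probe replaces a component, which contributed $1$, by its verified spine and its pieces. If at least $j$ pieces have $\theta$ or more nodes, these pieces contribute at least $j$. Otherwise, by Lemma~\ref{lem:spine}, the spine and the smaller pieces have at least $B/2^j=j\theta$ nodes. Each of these nodes contributes $1/\theta$. In both cases $\Phi$ increases by at least $j-1$. This gives the bound $2K/(j-1)$.

A stage with $K\ge2$ directly follows a stage in which the values $r(x)$ sum to at least $K/2$. By Lemma~\ref{lem:cuts}, the parameters $K\ge2$ of all stages sum to at most $4k$. The total number of successful probes is thus at most $8k/(j-1)\le\eps k$.
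\end{proof}

\subsection{Analyzing time and space}

We use two standard linear-space structures. An order-maintenance list supports insertion next to a given item, deletion, and comparison of two positions in constant time~\cite{DiS}. Euler tour trees support linking, cutting, and reporting the size of a tree in a forest in logarithmic time~\cite{HK}.

\begin{lemma}\label{lem:ds}
The algorithm can be implemented in $O(N)$ space with the following costs: $O(N\log N)$ in total for building and refining the cells, $O(B)$ for finding each spine, and $O(\log N)$ amortized per iteration for everything else.
\end{lemma}

\begin{proof}
\emph{The order.} Keep the fences, the nodes of $T$ and the three bare markers in sorted order, both in a balanced search tree and in an order-maintenance list. Each string stores its last symbol and a pointer to the item obtained by removing that symbol. Two strings are compared by their last symbols and, in case of a tie, by the positions of these items. A comparison thus takes constant time, and a search, insertion or deletion takes $O(\log N)$ time. We insert prefixes before their extensions and delete them after their extensions, so all pointers stay valid.

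\emph{The cells.} A cell records whether it is proper and whether it is dead. Its node, if any, is next to its fences in the list. To add an exception $x$, insert the missing fences of its prefixes. Each new fence splits one cell, and the two halves inherit its records. A second search tree holds the proper cells that are not dead. Use it to list those in $I(x)$, mark them dead and remove them. This also finds the nodes that end with $x$. Only $O(N)$ cells are ever created, and each dies at most once.

\emph{Selecting the node in Step~1.} For each open cell with range $(g,g')$, add $1$ to a counter at $g$ and subtract $1$ from a counter at $g'$. The sum of the counters before a node of $T$ is then the number of open ranges that contain it. For every subtree of the first search tree, store:
\begin{itemize}
\item the sum of its counters;
\item the least partial sum $\mu$, taken within this subtree, at a node of $T$;
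\item a shortest node of $T$ whose partial sum equals $\mu$, and a shortest one whose partial sum exceeds $\mu$.
\end{itemize}
These data can be computed from those of the two children in constant time, so an update costs $O(\log N)$. At the root, the required node is the second stored node if $\mu=0$, and the shorter of the two if $\mu>0$. The same data give a shortest node in $I(t)$ for Step~2.

\emph{Selecting the cell.} A third search tree holds the open cells, sorted by the left ends of their ranges. Each subtree stores a cell whose range extends furthest right. Given the selected node $P$, find among the ranges that start before $P$ one that extends furthest right. It contains $P$. Inserting or deleting a node closes or opens at most one cell, which takes $O(1)$ updates to these trees.

\emph{The components.} Keep them in Euler tour trees. After its insertion, a node is cut from its parent, verified and deleted at most once each. We charge these operations to its insertion. A spine is found by traversing its component.
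\end{proof}

\begin{theorem}\label{thm:main}
For every $0<\eps\le1$, the algorithm finds a shortest avoiding $s$-$t$ path, or reports that none exists, with at most $(1+\eps)k+1$ queries. It is deterministic, and uses $2^{O(1/\eps)}N\log N\log k$ time and $O(N)$ space.
\end{theorem}

\begin{proof}
Correctness follows from Lemma~\ref{lem:tree}. There are at most $k$ failures, at most $\eps k$ successful probes, and at most one success in Step~2.

Consider a stage. Lemma~\ref{lem:cuts} gives $K\le\max(1,4|Y|)\le4M$, and hence $KB\le j2^j(M+K)\le5j2^jM$. Before its end, the stage deletes fewer than $K$ subtrees, each with at most $B$ nodes. Since $|T|\le M$, it makes at most $KB+M$ insertions. It has at most $K$ failures and at most $3K$ probes. By Lemma~\ref{lem:ds}, it costs $O(j2^jM\log N)$ time, apart from the work on cells.

For each value of $M$ there are $O(\log k)$ stages, because $K$ doubles and is at most $\max(1,4k)$. The values of $M$ are powers of two below $4N$. Summing over the stages gives the time bound.
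\end{proof}

The proof counts only the exceptions that are actually discovered, so $k$ and $L$ may be replaced by their number and total size.

\subsection{A lower bound for $k+1$ queries}

An algorithm is \emph{path-comparison based} if it accesses lengths only by comparing the lengths of two paths. The algorithm above is of this kind. Let $D_\ell$ be the graph with three layers of $\ell$ vertices and all edges from each layer to the next. Karger, Koller and Phillips~\cite{KKP} proved that a deterministic path-comparison based algorithm needs $\Omega(\ell^3)$ comparisons, in the worst case, to find shortest paths between all pairs of vertices of $D_\ell$.

\begin{theorem}\label{thm:lower}
Let $A$ be a deterministic algorithm that solves every instance with at most $k+1$ queries.
\begin{enumerate}
\item[(i)] If $A$ is path-comparison based, it makes $\Omega(N^{3/2})$ comparisons in the worst case. This happens on acyclic graphs in which every exception is a single edge.
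\item[(ii)] If $A$ runs in time $\tau(N)$ for a nondecreasing function $\tau$, then the $(\min,+)$ product of two $\ell\times\ell$ matrices can be computed in $O(\tau(O(\ell^2))+\ell^2)$ time.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $D_\ell$ with positive lengths, and let $W$ exceed the length of every path in it. Let $(u_i,v_i)$, for $1\le i\le\ell^2$, be the pairs with $u_i$ in the first layer and $v_i$ in the last. Form $G$ by adding vertices $s,t,a_i,b_i$ and edges of the following lengths:
\[
w(s,a_i)=w(b_i,t)=2iW,\qquad w(a_i,u_i)=w(v_i,b_i)=W,\qquad w(s,b_i)=(2i+3)W .
\]
An $s$-$t$ path through $a_i$ and $b_{i'}$ has length strictly between $(2i+2i'+2)W$ and $(2i+2i'+3)W$. The path $(s,b_i,t)$ has length $(4i+3)W$.

Put $x_{2i-1}=(s,a_i)$, $x_{2i}=(b_i,t)$ and $X_h=\{x_1,\dots,x_h\}$. Every shortest path avoiding $X_{2i-2}$ passes through $a_i$ and $b_i$, and contains a shortest $u_i$-$v_i$ path. The only shortest path avoiding $X_{2i-1}$ is $(s,b_i,t)$. Thus, for $h<2\ell^2$, every shortest path avoiding $X_h$ contains $x_{h+1}$, and no other $x_i$ ends earlier on it.

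We claim that on input $X_h$, for $h<2\ell^2$, the queries of $A$ are $P_0,\dots,P_h$, where $P_i$ is a shortest $s$-$t$ path avoiding $X_i$. By induction and determinism, the first $h$ queries are $P_0,\dots,P_{h-1}$, and they fail with $x_1,\dots,x_h$. Let $P$ be the output. No other path of $G$ contains $P$. If $A$ never tried $P$, it would receive the same answers on input $X_h\cup\{P\}$ and give a wrong output. So $A$ tries $P$, and this has to be its one remaining query. The claim follows.

Now run $A$ on $X_{2\ell^2-1}$, for which $N=\Theta(\ell^2)$. Paths in $G$ have at most seven vertices, so the oracle can be simulated in constant time. The queries contain a shortest $u_i$-$v_i$ path for every $i$. This proves (ii), since matrix entries can be made positive by adding a constant.

The length of a path in $G$ is a known multiple of $W$ plus the length of a possibly empty path in $D_\ell$. Each comparison in $G$ can therefore be answered with at most one comparison in $D_\ell$. The bound of~\cite{KKP} now gives (i).
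\end{proof}

By (ii), near-linear time with $k+1$ queries would give a near-quadratic $(\min,+)$ product even outside the path-comparison model. The first truly subcubic algorithm for that product is very recent~\cite{AVW}.

\section{Extensions}

We now treat all destinations and weak oracles, then obtain a time bound that is linear in $m$, and finally turn to known exceptions.

\subsection{All destinations and weak oracles}

\begin{theorem}\label{thm:variants}
The time and space bounds of Theorem~\ref{thm:main} also hold
\begin{enumerate}
\item[(i)] for shortest avoiding paths from $s$ to all vertices, with at most $(1+\eps)k+n$ queries;
\item[(ii)] for a weak oracle, with at most $(2+\eps)k+1$ queries.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) In Step~2, use any destination that has no answer yet, and continue after answering it. A successful path becomes verified, so it stays in $T$. Verification does not decrease $\Phi$, so the analysis is unchanged, apart from at most $n$ such iterations.

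(ii) When the oracle returns $x$, try $x^-$. If this fails, replace $x$ by the new answer and repeat. The final $x$ satisfies~\eqref{eq:oracle}, and we add only this one to $Y$. Every answer in the sequence contains the final one, so it cannot occur on a later node of $T$. Hence there are still at most $k$ failures, and there are at most $k$ additional successes.
\end{proof}

Randomization removes both this loss and the exponential dependence on $1/\eps$. In particular, taking $\eps=1/\log n$ below keeps the time near-linear.

\begin{theorem}\label{thm:random}
For every $0<\eps\le1$ there is a randomized algorithm for a weak oracle that always finds a shortest avoiding $s$-$t$ path if one exists. For each fixed $X$ it makes at most $(1+\eps)k+1$ expected queries, and uses $O(\eps^{-1}N\log N\log k)$ expected time and $O(N)$ space.
\end{theorem}

\begin{proof}
We may assume that $\eps$ is a power of two. Change the second rule for stages so that $K$ is doubled after $K$ failures. Then $K\le2M$, and the parameters $K\ge2$ sum to at most $2k$. Replace the probes by the following rule: if $K\ge2$, try each newly inserted node independently with probability $\rho=\eps K/(2M)$. Lemmas~\ref{lem:tree} and~\ref{lem:ds} still apply, since neither uses~\eqref{eq:oracle}.

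Condition on the history before a stage with $K\ge2$. An avoiding node is not deleted before the stage ends, so at most $M$ avoiding nodes are inserted. They cause at most $\rho M=\eps K/2$ successes in expectation. Every other insertion causes a failure with probability $\rho$. The expected number of these insertions is therefore at most $K/\rho=2M/\eps$. A stage with $K=1$ has at most $M$ insertions. Now sum over the stages as in Theorem~\ref{thm:main}.
\end{proof}

\subsection{Linear dependence on the number of edges}

Call an edge \emph{marked} if it lies on a known exception. If more queries are allowed, the unmarked edges can be handled as in Dijkstra's algorithm with Fibonacci heaps~\cite{FT}.

\begin{theorem}\label{thm:eager}
With a weak oracle, shortest avoiding paths from $s$ to all vertices can be found with $O(n+L)$ queries, in $O(m+(n+L)\log(n+L))$ time and $O(N)$ space.
\end{theorem}

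\begin{proof}
We try every path before inserting it, and insert it only on success. Nodes are never deleted, and a returned exception is a suffix of the tried path. Among the edges, only the marked ones are now patterns, so there are $O(n+L)$ cells.

Rank the edges into each vertex $v$ by their first appearance in a query, with unused edges last. If the rightmost difference of two strings is between vertices $u,u'$ that are followed by $v$, compare the ranks of $(u,v)$ and $(u',v)$ instead. This order is fixed in hindsight, and the algorithm only compares strings whose edges are already ranked. Lemma~\ref{lem:cells} holds with the same proof. The \emph{rest cell} of $v$ is the cell just before $\top v$. The root lies in the rest cell of $s$.

Each vertex $v$ has a heap $H_v$ of paths, keyed by length. A path is removed from $H_v$ when its last edge becomes marked. Repeatedly perform an available step of least key, among these three kinds.
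\begin{enumerate}
\item[(a)] A node $P$ has an extension in an open cell. The key is $w(P)$. Try the extension.
\item[(b)] A node $P$ ends at an unscanned vertex $u$. The key is $w(P)$. \emph{Scan} $u$: record $P$ as its answer, and put $Pv$ into $H_v$ for every edge $(u,v)$.
\item[(c)] The rest cell of $v$ contains no node, and $H_v$ is nonempty. The key is the minimum of $H_v$. Try that path.
\end{enumerate}

An edge $(u,v)$ first appears in a query in a step (c), and so after $u$ is scanned. If that query fails, the edge becomes marked. If it succeeds, the path occupies the rest cell of $v$ until the edge is marked, and meanwhile no new edge into $v$ is used. By induction, the marked edges into $v$ always form an initial segment of the ranking. All paths ending with an unmarked edge into $v$ therefore lie in its rest cell.

We prove by induction that every node is no longer than any avoiding path in its cell, and that every recorded answer is optimal. Let $\kappa$ be the least key, with $\kappa=\infty$ if no step is available. We first show that
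\begin{equation}\label{eq:key}
\kappa\le w(R)\quad\text{for every avoiding path $R$ from $s$ whose cell contains no node.}
\end{equation}
Take $R'z$ and $P'$ as in the proof of Lemma~\ref{lem:tree}, and let $u$ be the last vertex of $R'$. If $(u,z)$ is marked, a step (a) of key $w(P')$ is available. If $u$ is unscanned, a step (b) of key $w(P')$ is available. Otherwise $H_z$ holds the answer for $u$ extended by $z$, and a step (c) of key at most $w(R'z)$ is available. This proves~\eqref{eq:key}.

A path inserted in step (c) is optimal by~\eqref{eq:key}. In step (a), let $Rv$ be an avoiding path in the open cell. In step (b), let $R$ be an avoiding path to $u$. In either case, if the cell of $R$ contains no node, then~\eqref{eq:key} applies. If it contains a node $P'$, then $P'$ is a candidate for the same kind of step, so $\kappa\le w(P')\le w(R)$. Thus $w(P)=\kappa\le w(R)$, which completes the induction. When no step is available, \eqref{eq:key} shows that the end of every avoiding path from $s$ has been scanned.

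Each failure reveals a new exception, and each success fills a cell. So there are $O(n+L)$ queries and steps. Select steps (a) as in Lemma~\ref{lem:ds}, and keep the keys of steps (b) in a heap. Use Fibonacci heaps for the $H_v$, and one more for the keys of steps (c). Scanning causes $O(m)$ insertions and key decreases, each of constant amortized cost. There are $O(n+L)$ other operations, each of amortized cost $O(\log(n+L))$.
\end{proof}

\subsection{Known exceptions}

When $X$ is given, we replace the transitions of the Aho--Corasick automaton by a graph of linear size. We need the following lemma. Its size bound is due to Kulikov et al.~\cite{KMMP}, whose construction takes linear time with randomization and has a polylogarithmic overhead without it. We follow their separation of heavy and light sets, and use a greedy coloring to obtain deterministic linear time.

\begin{lemma}\label{lem:gadget}
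Let $Z_1,\dots,Z_q$ be subsets of a set $A$, and put $S=|A|+q+\sum_i|Z_i|$. In $O(S)$ time one can build an acyclic graph in which the elements of $A$ are sources, $o_1,\dots,o_q$ are sinks, and $a\in A$ reaches $o_i$ if and only if $a\notin Z_i$.
\end{lemma}

\begin{proof}
A \emph{doubling table} on a sequence has a vertex for every run of $2^i$ consecutive items, with edges from its two halves. Every interval is a union of two such runs. Given $g$ items, cut them into blocks of $\lceil\log g\rceil$ items. Build a doubling table inside each block and another on the sequence of blocks. This \emph{range gadget} takes $O(g\log\log g)$ time and space. Any interval can then be connected to a new vertex by at most six edges, which are found in constant time using a table of logarithms. Reversing the gadget connects a vertex to any interval.

Let $\Delta=\lceil\log\log S\rceil$. An element is \emph{heavy} if it lies in more than $\Delta$ sets. A sink $o_i$ is heavy if $|Z_i|>\Delta$. The others are \emph{light}. There are at most $S/\Delta$ heavy objects of each kind, so range gadgets on them have size $O(S)$.

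The heavy elements outside $Z_i$ form at most $|Z_i|+1$ intervals, which we connect to $o_i$. Likewise, a reversed gadget on the heavy sinks connects each light element to the heavy sinks that it should reach. An element that lies in $c$ sets needs at most $c+1$ intervals.

It remains to connect light elements to light sinks. Greedily color the light elements with $\Delta^2$ colors, so that any two in the set of a light sink get different colors. This is possible because each element conflicts with at most $\Delta(\Delta-1)$ others. Keep a bit mask of the colors used in each set, and find a free color in a table of size $2^{\Delta^2}=O(S)$. The coloring then takes $O(S)$ time.

For each color class, build one chain of vertices for its prefixes and one for its suffixes. The set $Z_i$ of a light sink meets each class in at most one element. For each class that it meets, connect one prefix and one suffix to $o_i$. The other classes form at most $|Z_i|+1$ intervals, which we connect through a range gadget on the $\Delta^2$ classes. All the sorted lists needed to find intervals are obtained by bucket sorting in $O(S)$ time.
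\end{proof}

\begin{theorem}\label{thm:known}
Given $G$ and $X$, one can build in $O(N)$ time a graph $H$ with $O(n+L)$ vertices, $m+O(n+L)$ edges and nonnegative lengths, with the following property. Each $v\in V$ has two associated vertices $v,\hat v$ in $H$, and the distance from $s$ to $\hat v$ in $H$ is the length of a shortest avoiding $s$-$v$ path in $G$. Such a path can be read from a shortest path tree of $H$ in $O(n+L)$ time.
\end{theorem}

\begin{proof}
Let the patterns be the vertices, the marked edges and the nonempty prefixes of exceptions, now with $Y=X$. The \emph{parent} of a pattern is its longest proper suffix that is a pattern. This defines a forest whose roots are the vertices. Its edges are the Aho--Corasick failure links, which can be computed in linear time over an integer alphabet~\cite{DL}. We count a pattern as its own ancestor, and call it \emph{dead} if it has an ancestor in $X$.

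Let $\sigma(P)$ be the longest pattern that is a suffix of $P$. Then $P$ ends with an exception exactly when $\sigma(P)$ is dead. Suppose that $P$ ends at $u$. If $(u,v)$ is unmarked, then $\sigma(Pv)=v$. Otherwise $\sigma(Pv)=pv$, where $p$ is the nearest ancestor of $\sigma(P)$ such that $pv$ is a pattern.

Fix a pattern $y=pv$ with at least two vertices, and write its children as $p_1v,p_2v,\dots$. The patterns with a transition to $y$ form the subtree of $p$ minus the subtrees of the $p_i$. No $p_i$ is an ancestor of another. The \emph{skeleton} of $y$ consists of $p$ and the forest paths from the $p_i$ up to $p$. Call its members other than the $p_i$ \emph{inner}. The patterns with a transition to $y$ are then the inner members, together with the subtrees of their children outside the skeleton.

The skeletons have total size $O(L)$. To see this, let $h$ denote depth in the forest. Every proper ancestor of $pv$ is either $v$, or $qv$ for a proper ancestor $q$ of $p$. Hence $h(pv)\le h(p)+1$, and so $h(p_iv)\le h(p)+2$. The path from $p_i$ to $p$ therefore has
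\[
h(p_i)-h(p)\le h(p_i)-h(p_iv)+2
\]
edges. Charge these edges to $p_iv$, which is a prefix of an exception and has at least three vertices. Over such prefixes of one exception, the right side telescopes to at most twice the size of the exception. This proves the bound, and we can list all skeletons in $O(L)$ time by walking up these paths.

The graph $H$ has two vertices $q,\hat q$ for each pattern $q$, and the following edges.
\begin{itemize}
\item For each pattern $q$, add an edge of length zero from $q$ to $\hat q$. If $q$ has a parent $p$, add one from $\hat q$ to $\hat p$. Thus $\hat q$ collects the subtree of $q$.
\item For each unmarked edge $(u,v)$, add an edge from $\hat u$ to $v$ of length $w(u,v)$.
\item For each pattern $z$, apply Lemma~\ref{lem:gadget} with edges of length zero. The sources are the vertices $\hat c$ for the children $c$ of $z$. There is a sink $o_{z,y}$ for each pattern $y$ whose skeleton has $z$ as an inner member, and this sink excludes the children in that skeleton.
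\item For each such pair $z,y$ with $y$ not dead, add edges from $z$ and from $o_{z,y}$ to $y$. Their length is that of the last edge of $y$.
\end{itemize}
The gadgets have total size $O(n+L)$, which gives the size and time bounds.

Starting at a pattern $q$, a sequence of edges of length zero followed by one positive edge performs exactly a transition from $q$ to a pattern that is not dead. It has the length of the corresponding edge of $G$. Also, $q$ reaches $\hat v$ by edges of length zero exactly when $q$ ends at $v$. So the positive edges of the $s$-$\hat v$ paths in $H$ spell exactly the avoiding $s$-$v$ paths in $G$. Finally, a path in a shortest path tree of $H$ has $O(n+L)$ vertices.
\end{proof}

Any algorithm for directed single-source shortest paths now applies. Fibonacci heaps give $O(m+(n+L)\log(n+L))$ time, and the algorithm of Duan, Mao, Shu and Yin~\cite{DMSY} gives $O(N\sqrt{\log N\log\log N})$ time. The case $X=\emptyset$ is the reduction in the other direction.

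\section{Conclusion}

Hidden forbidden paths can be avoided in near-linear time with $(1+\eps)k+1$ queries. For deterministic path-comparison based algorithms, this is impossible with $k+1$ queries. Known forbidden paths cost only linear time beyond one shortest path computation.

Two gaps remain. First, Theorem~\ref{thm:lower} does not cover $k+2$ queries, while Theorem~\ref{thm:random} needs $k/\mathrm{polylog}\,N$ extra queries to stay near-linear. We do not know whether polylogarithmically many extra queries suffice. Second, the logarithmic factors in Theorem~\ref{thm:main} matter when $k$ is very small, and we do not know whether the time of Theorem~\ref{thm:eager} can be achieved with $O(k+1)$ queries for a single destination.

\end{document}
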